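\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\fuk}{\mathcal{F}uk^{*}}
\newcommand{\Lag}{\mathcal{L}^{*}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title[Cone decompositions in Lefschetz fibrations]{A short proof of the
cone decomposition of Lagrangian cobordisms in Lefschetz fibrations}
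\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran and Cornea showed that a monotone Lagrangian cobordism in a Lefschetz
fibration is an iterated cone of thimbles and of elementary cobordisms made
from its ends. We give a short proof that adds no singularities to the
fibration and uses neither Dehn twists nor Seidel's exact triangle. The
cobordism is pushed down by one Hamiltonian flow. A winding number then
filters its Yoneda module, and the quotients are the terms of the
decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\pi:E\to\C$ be a Lefschetz fibration. Since $\pi$ is holomorphic, the
gradient flow of $\im\pi$ is Hamiltonian. Let this flow carry a Lagrangian
$V$ downwards for a long time, keeping its ends fixed at infinity. What
remains above a given height consists of the ends of $V$ and of several
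parallel copies of each thimble. One therefore expects $V$ to be built from
these pieces in the derived Fukaya category. Biran and Cornea \cite{BC3}
proved this by an indirect route. Our purpose is to turn the picture itself
into a proof.

\subsection{Main result}
We keep the setting of \cite{BC3}, recalled in \S\ref{s:lef} and
\S\ref{s:fuk}. Categories are ungraded, are linear over the Novikov field
$\A$ over $\mathbb{Z}_2$, and are not completed with respect to idempotents.
We write $\Lag(E)$ for the uniformly monotone cobordisms in $E$ whose ends
all point to the left. The thimbles $T_1,\dots,T_m$ and the arcs $\gamma_j$,
which join the rays at heights $1$ and $j$, are described in
\S\ref{ss:statement}.

\begin{mainthm}[Biran--Cornea]\label{t:main}
Let $\pi:E\to\C$ be a strongly monotone Lefschetz fibration with $m$ critical
points, whose fiber has positive dimension and is closed or convex at
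infinity. The cobordisms in $\Lag(E)$ are the objects of a Fukaya category
$\fuk(E)$. If $V\in\Lag(E)$ has ends $L_1,\dots,L_s$, then there are finite
dimensional $\A$-vector spaces $E_1,\dots,E_m$ such that, in $D\fuk(E)$,
\begin{equation}\label{e:main}
V\cong(T_1\otimes E_1\to\cdots\to T_m\otimes E_m\to
\gamma_sL_s\to\cdots\to\gamma_2L_2).
\end{equation}
\end{mainthm}

The category is the one defined by Biran and Cornea; what is new here is the
proof of \eqref{e:main}. The definition involves a choice of taming
(\S\ref{ss:tame}), and we prove the theorem for every choice. In
\cite[\S5.1.2]{BC3} it is further deduced from \eqref{e:main} that different
choices give equivalent derived categories. We do not revisit that deduction.

\subsection{A consequence}
In \cite{BC3} the space $E_k$ is the Floer homology of a sphere with an
iterated Dehn twist of $V$, computed in a larger fibration.
Corollary~\ref{c:mult} identifies it with $HF(T_k^\vee,V)$, where
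$T_k^\vee\subset E$ is the thimble dual to $T_k$.

\subsection{Relation to previous work}
For closed exact Lagrangians, generation by thimbles is due to Seidel
\cite[Corollary~18.25]{Se2}, who used a branched double cover and his exact
triangle \cite{Se1}. The proof of Theorem~\ref{t:main} in \cite{BC3} has three
parts. Cobordisms that avoid the singularities are decomposed using specially
shaped perturbations. Next, $m$ singularities are added to $E$, and $m$ Dehn
twists along matching spheres are shown to move $V$ off the original ones.
Finally, the exact triangle is extended to cobordisms, inside a third
fibration whose fiber is the enlarged total space. The recent quantitative
version in \cite{ABC} also goes through an enlarged fibration and iterated
Dehn twists. None of these constructions is needed below.

In the Liouville setting, generation by thimbles also follows from the theory
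of partially wrapped categories \cite{GPS}, which was applied to cobordisms in
\cite{Bo}. The idea of using the gradient flow goes back to Donaldson
\cite[Remark~18.28]{Se2}. For closed exact Lagrangians, Wang \cite{Wa}
obtained from this flow an action filtration indexed by the critical points,
and identified its quotients by a gluing theorem. These works rely on
exactness.

We borrow two ideas from Biran and Cornea. One is to bend the ends down and
filter by them \cite{BC2}, \cite[\S4.3]{BC3}. The other is to stretch two
Lagrangians near a critical point and separate small triangles from large
ones. This is how they prove the exact triangle \cite[\S4.5]{BC3}, and it is
akin to the low energy argument of \cite{Se1}. They also mention, without
details, that iterating the stretching gives another proof of
Theorem~\ref{t:main}, which grows complicated with the number of
singularities \cite[\S6.4]{BC3}.

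Two observations make our argument short. First, a single winding number
computation separates all the ends and all the critical points at once, so
nothing has to be iterated. Second, once the flow is made linear near the
critical points, small and large triangles are told apart by scaling alone:
their areas are of order $\delta^2$ and of order at least $\delta$,
respectively.

\subsection{Outline of the paper}
Sections \ref{s:lef} and \ref{s:fuk} contain the definitions and the
foundational facts that we use. The proof is in \S\ref{s:dec}. We stretch the
Lagrangians in \S\ref{ss:stretch} and estimate areas in \S\ref{ss:local}. The
filtration is constructed in \S\ref{ss:filt}, its quotients at the critical
points are identified in \S\ref{ss:ev}, and \S\ref{ss:end} concludes. The
spaces $E_k$ are computed in \S\ref{s:cons}.

\section{Lefschetz fibrations}\label{s:lef}

\subsection{Basic definitions}\label{ss:basic}
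A \emph{Lefschetz fibration} is a symplectic manifold $(E^{2n},\Omega)$,
$n\geq2$, with a compatible almost complex structure $J_E$ and a
$J_E$-holomorphic map $\pi:E\to\C$. The map has finitely many critical points
$p_1,\dots,p_m$, and near each it is a Morse function in holomorphic
coordinates. The critical values $v_k=\pi(p_k)$ are distinct, and we place
them in $\{\im>\frac12\}$. Either $\pi$ is proper, or the fiber
$(M,\omega_M)$ is convex at infinity. In the second case we require that,
outside a closed set on which $\pi$ is proper, $(E,\Omega,J_E)$ is the product
of the base with an open subset of $M$.

The $\Omega$-orthogonal complements of the fibers define parallel transport.
Transporting a Lagrangian $L$ of a fiber along an embedded curve $\gamma$
sweeps out a Lagrangian $\gamma L\subset E$, its \emph{trail}. A path that
starts at $v_k$ determines a \emph{thimble}. If the initial direction of the
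path is $e^{i\theta}$, the tangent space of the thimble at $p_k$ is the
positive eigenspace of the Hessian of $\re(e^{-i\theta}\pi)$. The Hessian of
$\pi$ is complex bilinear, so turning the initial direction by an angle
$\theta$ multiplies this space by $e^{i\theta/2}$. In particular, thimbles
with different initial directions are transverse at $p_k$.

\subsection{Cobordisms and monotonicity}\label{ss:cob}
A \emph{cobordism} is a Lagrangian $V\subset E$ which, outside a compact set,
consists of the trails of closed Lagrangians $L_1,\dots,L_s$ along leftward
horizontal rays at heights $1,\dots,s$. The $L_j$ are its \emph{ends}, and
they may be empty.

The fibration is \emph{strongly monotone} if $E$ is monotone and all vanishing
spheres have the same mod $2$ number $d$ of Maslov $2$ disks through a generic
point. A Lagrangian is \emph{of class $*$} if it is monotone with minimal
Maslov number at least $2$, has disk count $d$ and, when $d=1$, has the
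monotonicity constant of $E$. (For $m=0$ any such class may be fixed.) The set
$\Lag(E)$ consists of the cobordisms over $\{\im\geq\frac12\}$ which, together
with their ends, are of class $*$.

Every thimble is of class $*$, and so is every trail of an end of a member of
$\Lag(E)$. Indeed, a thimble is contractible and a trail retracts onto the
end, which gives monotonicity. By the open mapping theorem, a holomorphic disk
with boundary on either lies in a fiber, which gives the disk count. This is
our only use of strong monotonicity.

\subsection{Reduction to tame fibrations}\label{ss:tame}
A \emph{half-strip} is a set $[l_1,l_2]\times[l_3,\infty)\subset\C$. The
fibration is \emph{tame} if, outside some half-strip, it is a product with
form $c\,\omega_\C\oplus\omega_M$ for a constant $c>0$.

\begin{lem}\label{l:tame}
Let $Z$ be a half-strip containing the critical values in its interior. One
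can make $\pi$ tame without changing $\Omega$ over $Z$ or on the fibers.
\end{lem}

\begin{proof}
Choose a smooth convex set $Z'$ between $Z$ and a larger half-strip. Outside
$Z'$ use oriented coordinates $(r,\theta)$, where $r$ is the distance to $Z'$
and $\theta\in\R$ parametrizes the nearest point. Trivialize $E$ by parallel
transport, first along $\{r=0\}$ and then in the $r$-direction. Then $\Omega$
restricts to $\omega_M$ on $\{r=0\}$, and
$\iota_{\partial_r}\Omega=g\,d\theta$ with $g>0$. As $\Omega$ is closed,
\[
\Omega=\omega_M+dG\wedge d\theta,\qquad G=\textstyle\int_0^r g\,dr .
\]
Conversely, every form of this shape with $\partial_rG>0$ is symplectic and
has a compatible almost complex structure making $\pi$ holomorphic.

Write $\omega_\C=dG_\infty\wedge d\theta$ with $G_\infty=G_\infty(r,\theta)$.
At infinity in the fibers $G$ depends only on $(r,\theta)$. So, after adding a
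function of $\theta$, we have $G_\infty\geq G$ for $1\leq r\leq2$. Now replace
$G$ by $(1-\chi)G+\chi G_\infty$, where $\chi(r)$ increases from $0$ to $1$ on
$[1,2]$.
\end{proof}

Take $Z$ so large that the cobordisms under consideration are cylindrical
outside it, and prolong their ends by the new parallel transport. The Fukaya
category of a general fibration is by definition the full subcategory that
these cobordisms span in the category of a tame one \cite[\S3.4]{BC3}.
\emph{From now on $\pi$ is tame.}

\section{Fukaya categories}\label{s:fuk}

\subsection{The category of cobordisms}
The category $\fuk(E)$ is given by Seidel's construction
\cite[Sections~8--9]{Se2}, as adapted to cylindrical ends in
\cite[\S3]{BC2}; see \cite[\S3.3]{BC3}. The space $CF(X,Y)$ is spanned by the
chords from $X$ to $Y$ of a Hamiltonian chosen for the pair. The operation
$\mu_d$ counts rigid solutions $u$ of a perturbed Cauchy--Riemann equation on
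a polygon. The sides lie on $X_0,\dots,X_d$ in \emph{clockwise} order, and the
output is the corner between $X_d$ and $X_0$. The weight of $u$ is
$q^{\Omega(u)}$, where $q$ is the Novikov variable. Outside a compact part of
the base the perturbations have a prescribed form, governed by a profile
function. It separates the ends and keeps the polygons in a compact set.

The same construction applies if we drop the condition $\im\geq\frac12$, allow
ends at all integer heights, and let the ends begin further to the left. We
write $\F$ for a category enlarged in this way. It contains $\fuk(E)$ as a
full subcategory. We use the following standard features of the construction
(see \cite[\S3]{BC2} and \cite[\S4]{BC1}).

\begin{itemize}
\item[(F1)] Over any given compact subset of $\C$, the Floer and perturbation
data are subject only to the usual consistency and regularity conditions. Up
to a quasi-equivalence fixing the objects, the category is independent of the
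data and of the profile function. Objects related by a compactly supported
Hamiltonian isotopy are quasi-isomorphic.
\item[(F2)] All Hamiltonian terms, including the profile function, may be
taken arbitrarily small. For finitely many given objects, the chords are then
arbitrarily short. Moreover, the energy of a triangle is then uniformly close
to its area, because the difference is an integral of the Hamiltonian terms
and of their curvature.
\item[(F3)] $HF(X,Y)$ is the Floer homology of $X$ and a copy of $Y$ with
slightly lowered ends. It vanishes if a compactly supported Hamiltonian
isotopy disjoins this copy from $X$.
\end{itemize}

\subsection{Modules and iterated cones}
The notation $V\cong(C_r\to\cdots\to C_1)$ means that there are exact
triangles $C_i\to Z_{i-1}\to Z_i$ with $Z_0=0$ and $Z_r\cong V$. We write
$\Y(W)=CF(-,W)$ for the Yoneda module of $W$. We need three algebraic facts
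\cite[Sections~1, 3 and 5a]{Se2}.

\begin{itemize}
\item[(A1)] Quasi-isomorphisms of modules are invertible up to homotopy, and
short exact sequences give exact triangles. Hence a module with a filtration
$0=F_0\subset\dots\subset F_r$ is isomorphic to
$(F_r/F_{r-1}\to\cdots\to F_1)$. No unitality is needed for this.
\item[(A2)] For a module $\M$ and an object $D$, the operations of $\M$ define
an \emph{evaluation morphism} $\Y(D)\otimes\M(D)\to\M$. Its linear part is
$\mu_2:CF(X,D)\otimes\M(D)\to\M(X)$.
\item[(A3)] For a full subcategory $\X\subset\F$, the category $D\X$ embeds as
a full triangulated subcategory both in $D\F$ and in the homotopy category of
$\X$-modules. Suppose each Lagrangian in \eqref{e:main} is quasi-isomorphic to
an object of $\X$. It then suffices to prove \eqref{e:main} for the Yoneda
modules restricted to $\X$.
\end{itemize}

\section{Decomposing cobordisms}\label{s:dec}

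\subsection{The precise statement}\label{ss:statement}
Fix $V\in\Lag(E)$ with ends $L_1,\dots,L_s$, where $s\geq1$. For
$2\leq j\leq s$, let $\gamma_j$ be an arc that comes in along the ray at
height $1$, turns upwards to the left of the critical values, and leaves along
the ray at height $j$. Let $\gamma_jL_j$ be the trail along $\gamma_j$ that
has the same $j$-th end as $V$. Let $t_k$ be a path from $v_k$ that ends along
the ray at height $1$, and let $T_k$ be its thimble. All these curves lie in
$\{\im\geq\frac12\}$.

A \emph{dual system} is a family of disjoint embedded paths
$t_k^\vee\subset\{\im>\frac12\}$ with the following properties.
\begin{itemize}
\item[i.] $t_k^\vee$ leaves $v_k$ along a straight segment, in a direction
different from that of $t_k$. It has no other point in common with the curves
$t_l$ and $\gamma_j$.
\item[ii.] The paths end as rays of direction $-1+i$, numbered from right to
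left.
\end{itemize}
In \cite{BC3} one has $v_k=(k,\frac32)$. The path $t_k$ passes over
$v_{k+1},\dots,v_m$, turns clockwise around them, and returns to the left
below all the critical values. These paths have a dual system: let $t_k^\vee$
run to the left just below $v_{k-1},\dots,v_1$, turn upwards, and take the
direction $-1+i$ once it is above the $\gamma_j$. So Theorem~\ref{t:main}
follows from the next statement.

\begin{thm}\label{t:precise}
If $t_1,\dots,t_m$ have a dual system, then \eqref{e:main} holds in
$D\fuk(E)$ for some finite dimensional spaces $E_k$.
\end{thm}

We will treat in the same way all members of the finite set
\[
\N=\{V,\ T_1,\dots,T_m,\ \gamma_2L_2,\dots,\gamma_sL_s\}.
\]

\subsection{Stretching}\label{ss:stretch}
We first straighten the dual system. Choose oriented global coordinates
$(\xi,\eta)$ on $\C$ in which
\[
t_k^\vee=\{\xi_k\}\times[2,\infty),\qquad \xi_1>\dots>\xi_m .
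\]
We take them complex affine near each $v_k$, and equal to
$(\re+\im+\text{const},\,\im)$ outside a compact subset of
$\{\im>\frac12\}$. We make the constant so large that $\{\xi\leq0\}$ misses
this compact set, and that over $\{\xi\leq0\}$ the fibration is trivial and
the members of $\N$ are cylindrical. Directions in the plane now refer to
these coordinates. We also regard $\xi$ and $\eta$ as functions on $E$.

Fix $\epsilon>0$ much smaller than the gaps between $0,\xi_m,\dots,\xi_1$, and
put
\[
R_k=[\xi_k-\epsilon,\xi_k+\epsilon]\times[-1,3].
\]
Let $T_k^+$ and $T_k^-$ be the thimbles over the upward and downward vertical
rays from $v_k$. Let $D_k$ be the thimble over the path that goes left from
$v_k$ to $\xi=\xi_k-2\epsilon$, then down to $\eta=0$, then left to infinity,
with rounded corners. Finally, fix a smooth function $\sigma(\xi)$ which is
$0$ for $\xi\leq-2$, is $1$ for $\xi\geq-1$, and has positive derivative in
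between.

\begin{lem}\label{l:flow}
Near each $p_k$ there are Darboux coordinates $z=x+iy\in\C^n$ in which
\[
T_k^+=\{y=0\},\qquad D_k=\{y=x\},\qquad T_k^-=\{x=0\}.
\]
There is a Hamiltonian $H$, with distinct values at the $p_k$, whose flow
$\phi_t$ is complete and has the following properties.
\begin{itemize}
\item[i.] Over $\{\xi\leq0\}$ it is the product of
$(\xi,\eta)\mapsto(\xi,\eta-t\sigma(\xi))$ with $\mathrm{id}_M$.
\item[ii.] On $\{\xi\geq-1\}$ the derivative of $\eta$ along the flow is
negative, except at the points $p_k$.
\item[iii.] Near $p_k$ we have $\phi_t(x,y)=(e^{-t}x,e^ty)$. The stable and
unstable manifolds of $p_k$ are $T_k^+$ and $T_k^-$.
\item[iv.] The orbits through a compact set meet each region
$\{|\eta|\leq\mathrm{const}\}$ in a relatively compact set.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1:} \emph{The chart.} By \S\ref{ss:basic}, a unitary frame at
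$p_k$ identifies the tangent spaces of $T_k^+,D_k,T_k^-$ with
$\R^n,(1+i)\R^n,i\R^n$. Extend this frame to a Darboux chart in which the
transverse Lagrangians $T_k^\pm$ are the coordinate planes. Then
$D_k=\{y=\nabla g(x)\}$, where $g$ has a nondegenerate minimum at $0$. By the
Morse lemma, a change of the coordinates $x$ makes $g=|x|^2/2$. The cotangent
lift of this change gives the required chart.

\textbf{Step 2:} \emph{The flow.} Let $H_0$ be the constant multiple of
$\int_{-2}^{\xi}\sigma$ whose flow satisfies i. This flow preserves $\xi$.
Since $\pi$ is holomorphic, on $\{\xi\geq-1\}$ the derivative of $\eta$ along
it is a negative function times $|d\pi|^2$. When $\xi$ is bounded and $|\eta|$
is large, the fibration is trivial and the flow is a shear; this is why the
coordinates were slanted. At infinity in the fibers, the flow does not move
the $M$-component. So the flow is complete and satisfies i, ii and iv.

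\textbf{Step 3:} \emph{Linearization.} Work near $p_k$, and subtract a constant
so that $H_0(p_k)=0$. Let $Q=\pm\,x\cdot y$ generate the linear flow in iii.
The Hessian of $\eta$ is positive on $\{y=0\}$ and negative on $\{x=0\}$, and
its mixed term is invariant under this flow. So the derivative of $\eta$ along
the flow of $Q$, like that along the flow of $H_0$, is at most $-C|z|^2$ for
some $C>0$.

Put $H=(1-\chi)H_0+\chi Q$. Here $0\leq\chi\leq1$ has small support, equals
$1$ near $0$, and is a slowly varying function of $\log|z|$, so that
$|z||d\chi|$ is uniformly small. The derivative of $\eta$ along the flow of
$H$ is a convex combination of the two derivatives above, plus an error of
size
\[
|Q-H_0|\,|d\chi|\,|d\eta|=O(|z|^3|d\chi|).
\]
Hence ii persists, and so do i, iv and completeness. Since $H$ is constant on
the Lagrangians $T_k^\pm$, they are invariant. By ii and the local formula,
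they are the stable and unstable manifolds.
\end{proof}

By ii and iv, a half-orbit in $\{\xi\geq-1\}$ on which $\eta$ is bounded
converges to one of the $p_k$.

Fix a box $\{|x|,|y|\leq r'\}$ around each $p_k$ on which the formulas of
Lemma~\ref{l:flow} hold. We have $\eta<2$ on the sphere $\{x=0,|y|=r'\}$ and
$\eta>2$ on the sphere $\{|x|=r',y=0\}$. Inside the box choose a ball
$B_k=\{|z|\leq r\}$ on which $\eta$ lies strictly between its values on these
two spheres. We take it so small that $\pi(B_k)\subset R_k$ and
$H(p_l)\notin H(B_k)$ for $l\neq k$.

\begin{lem}\label{l:sheets}
Each $N\in\N$ has $C^0$-small Hamiltonian perturbations $N'$ and $N''$,
compactly supported in $\{\xi>0\}$, such that
\[
N\dn=\phi_t(N')\qquad\text{and}\qquad N\up=\phi_{-t}(N'')
\]
behave as follows when $t\to\infty$. Put $\delta=e^{-t}$.
\begin{itemize}
\item[a.] The sets $N\dn\cap\{\xi\geq-1,\eta\geq-1\}$ and
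$N\up\cap\{\xi\geq-1,\eta\leq3\}$ stay in a compact set. They accumulate only
on $\bigcup T_k^-$ and on $\bigcup T_k^+$, respectively.
\item[b.] For large $t$, in $B_k$ the Lagrangian $N\dn$ is a union of sheets
$\{x=\delta a\}$, and $N\up$ is a union of sheets $\{y=\delta b\}$. Here $a$
and $b$ range over finite subsets of $\R^n$ that do not depend on $t$. If $N$
is transverse to $T_k^+$, then $N\dn$ has $\#(N\cap T_k^+)$ sheets in $B_k$.
\end{itemize}
\end{lem}

\begin{proof}
We treat $N\dn$; for $N\up$, reverse time and exchange $x$ and $y$. If
necessary, perturb $N$ to make it transverse to the $T_k^+$. For some $t_0$,
the finitely many points of $\phi_{t_0}(N)\cap T_k^+$ are interior points
$(a',0)$ of the box. Near each of them $\phi_{t_0}(N)$ is a graph
$x=a'+\nabla g(y)$ with $g=O(|y|^2)$. Cut $g$ off so that it vanishes near
$y=0$. This is a Hamiltonian perturbation with arbitrarily small support, and
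it creates no intersections with $T_k^+$. It defines $N'$. Thus
$\phi_{t_0}(N')$ agrees with $\{x=a'\}$ near $(a',0)$.

Compactness in a follows from Lemma~\ref{l:flow}.iv. Along the whole backward
orbit of an accumulation point we have $\eta\leq\max_{N'}\eta$. So that point
lies on some $T_k^-$.

For b, suppose that $z_\nu\in\phi_{t_0}(N')$ and
$\phi_{\tau_\nu}(z_\nu)\in B_k$, with $\tau_\nu\to\infty$. After passing to a
subsequence, $z_\nu$ converges. Along the forward orbit of the limit, $\eta$
is bounded and the value of $H$ lies in $H(B_k)$. So the limit lies on
$T_k^+$, and $z_\nu=(a',y_\nu)$ with $y_\nu\to0$. For large $\nu$ the orbit of
$z_\nu$ can leave the box only near the sphere $\{x=0,|y|=r'\}$, and from then
on it is too low to meet $B_k$. Hence it stays in the box up to time
$\tau_\nu$, when it lies on $\{x=e^{-\tau_\nu}a'\}$. Conversely, for large
$\tau$ the linear flow stretches a small disk of $\{x=a'\}$ across all of
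$B_k\cap\{x=e^{-\tau}a'\}$. This proves b, with $a=e^{t_0}a'$.
\end{proof}

The flow is stationary on $\{\xi\leq-2\}$. So $N\dn$ and $N\up$ are obtained
from $N$ by compactly supported Hamiltonian isotopies. Moreover $N\up$ lies in
$\{\eta>\frac14\}$, and over $\{\xi\leq0\}$ it lies in $\{\eta\geq1\}$.

For $t>s+1$, let $\alpha_j$ be the part of the graph $\eta=j-t\sigma(\xi)$
that lies in $\{\eta\geq-1\}$. The sets
\[
(P_1,\dots,P_{s+m})=(\alpha_1,\dots,\alpha_s,R_m,\dots,R_1)
\]
are disjoint. Each meets the line $\eta=-1$ in a point or an interval, its
\emph{foot}, and the feet are listed from left to right
(Figure~\ref{f:main}). The thimbles $T_k^+,D_k,T_k^-$ meet one another in
$\{\eta\geq-1\}$ only at $p_k$. So for large $t$, Lemma~\ref{l:sheets} gives
the following for all $W=N\dn$ and $X=N_1\up$ with $N,N_1\in\N$.
\begin{itemize}
\item[(G1)] $\pi(W)\cap\{\eta\geq-1\}\subset P_1\cup\dots\cup P_{s+m}$.
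\item[(G2)] $X$, $D_k$ and $W\cap\pi^{-1}(R_k)$ meet one another only in the
interior of $B_k$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[gray!20] (-4.6,-1.15) rectangle (7.6,-0.85);
\node[right] at (7.6,-1) {$\Sigma$};
\draw[very thick] (-6,1) -- (-4,1) .. controls (-3.2,1) .. (-3,-1.7);
\draw[very thick] (-6,2) -- (-4,2) .. controls (-2.4,2) .. (-2,-1.7);
\node[left] at (-6,1) {$\alpha_1$};
\node[left] at (-6,2) {$\alpha_2$};
\foreach \c in {2,6} {
  \draw (\c-0.4,-1) rectangle (\c+0.4,3);
  \fill[gray!70] (\c-0.1,-1.7) rectangle (\c+0.1,2.1);
  \fill (\c,2) circle (2.5pt);
}
\node[above] at (2,3) {$R_2$};
\node[above] at (6,3) {$R_1$};
\draw[dashed,rounded corners] (6,2) -- (5.2,2) -- (5.2,0) -- (-6,0);
\node[left] at (-6,0) {$D_1$};
\end{tikzpicture}
\caption{The upper part of the projection of $N\dn$ for $s=m=2$. The band
$\Sigma$ surrounds a segment of the line $\eta=-1$.}
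\label{f:main}
\end{figure}

\subsection{Small and large triangles}\label{ss:local}
In $B_k$, the Lagrangians $X$, $D_k$ and $W$ consist of the affine planes
\begin{equation}\label{e:planes}
\{y=\delta b\},\qquad\{y=x\},\qquad\{x=\delta a\}.
\end{equation}

\begin{lem}\label{l:local}
There is $\kappa>0$ such that the following holds for all small $\delta$.
\begin{itemize}
\item[a.] Let $u$ be a polygon in $E$, possibly broken and with bubbles.
Suppose that in $B_k$ it solves the standard Cauchy--Riemann equation, with
boundary on the planes \eqref{e:planes} and corners at their intersection
points. If $u$ has a corner in $B_k$ and leaves the interior of $B_k$, then
its energy is at least $\kappa\delta$.
\item[b.] In $\C^n$ there is no nonconstant holomorphic sphere, disk or strip
with boundary on the planes \eqref{e:planes}. For each pair $(a,b)$ there is
exactly one holomorphic triangle with sides on the three planes
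\eqref{e:planes} in clockwise order. It is regular and rigid, lies in the
interior of $B_k$, and has area $\frac12\delta^2|a-b|^2$.
\end{itemize}
\end{lem}

\begin{proof}
a. For small $\delta$ the planes intersect only in $\{|z|<r/3\}$. In the shell
$r/3\leq|z|\leq r$, any two of them are more than $6\rho$ apart, where $\rho$
is a fixed positive multiple of $\delta$. The image of $u$ is connected and
crosses the shell. It therefore contains the centers of
$\lfloor r/(9\rho)\rfloor$ disjoint open balls of radius $3\rho$ in the shell.
Each ball meets at most one plane. We claim that $u$ has area at least
$\rho^2$ in each ball; summing then gives the bound $\kappa\delta$.

We use Lelong's inequality \cite[\S15]{Ch}: a closed analytic curve in a ball,
passing through the center, has at least the area of a flat disk of the same
radius. Let $O$ be the concentric ball of radius $\rho$. If $O$ meets no
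plane, the inequality applies directly. Otherwise let $O'$ be the mirror image
of $O$ in the plane that it meets. Then $O\cup O'$ lies in the ball of radius
$3\rho$. By Schwarz reflection, the part of $u$ in $O\cup O'$ doubles to a
closed analytic curve in $O\cup O'$. So this part has at least half the area
of a flat disk of radius $\rho$, which is more than $\rho^2$.

b. The radial primitive of the symplectic form, centered at a point, vanishes
on every affine Lagrangian plane through that point. By Stokes' theorem, a
holomorphic curve with boundary on planes through a common point is therefore
constant. This gives the first assertion. Applied to the difference of two
triangles, it also gives uniqueness.

Let $w$ be the Riemann map from the three-pointed disk to the plane triangle
with vertices $0,1+i,1$. Then
\[
u=\delta\bigl((1+i)b+w\,(a-b)\bigr)
\]
is a solution with the stated area. Its linearized operator is the direct sum
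of $n$ copies of that of $w$. The latter is bijective, as for any embedded
triangle with convex corners in a surface \cite[Section~13]{Se2}.
\end{proof}

\emph{We now fix $t$} so large that Lemma~\ref{l:sheets}.b, (G1), (G2) and
Lemma~\ref{l:local} hold, with one $\kappa$ for all $X$, $W$ and $k$, and so
that
\begin{equation}\label{e:gap}
\delta^2|a-b|^2<\kappa\delta\qquad\text{for all }a,b .
\end{equation}

\subsection{The filtration}\label{ss:filt}
Prolong $\alpha_j$ along its graph to slightly below $\eta=-1$, and then to
the left along the ray at height $-2$. Call the resulting arc $\beta_j$. Put
\[
\X=\{N\up:N\in\N\},\qquad \X^+=\X\cup\{D_1,\dots,D_m\}.
\]
Let $\W$ consist of the $N\dn$ and of the products $\beta_j\times L$, where
$L$ is the $j$-th end of some $N\in\N$. We take $\F$ large enough to contain
all these objects, and regard $\X\subset\X^+$ as full subcategories. Let
$\Sigma$ be a thin compact rectangle around a segment of the line $\eta=-1$,
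with all the feet in its interior. The objects of $\X^+$ lie in
$\{\eta\geq0\}$, hence above $\Sigma$.

Using (F1) and (F2), we choose the data for the sequences $(X_0,\dots,X_d)$
and $(X_0,\dots,X_d,W)$, with $X_i\in\X^+$ and $W\in\W$, as follows.
\begin{itemize}
\item[(D1)] The data are the same for all $W\in\W$. Over $\Sigma$ the
Hamiltonian terms vanish and the almost complex structure is $J_E$.
\item[(D2)] For $X\in\X$, the Floer data of $(X,D_k)$, $(D_k,W)$ and $(X,W)$
have zero Hamiltonian and the standard complex structure on $B_k$. The datum
of $(X,D_k,W)$ is a sufficiently small generic perturbation of a \emph{model
datum} with the same property.
\item[(D3)] The Hamiltonian terms are so small that all chords stay above
$\Sigma$, that the only chords between the sets in (G2) are their intersection
points, and that energy and area differ by at most $\kappa\delta/4$ for the
triangles of $(X,D_k,W)$.
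\end{itemize}
These conditions are compatible with regularity. The pairs concerned are
disjoint over $\Sigma$, and those in (D2) are transverse in the balls. Every
polygon has sides on objects of $\X^+$, away from $\Sigma$, and no nonconstant
strip of a pair in (D2) stays in a ball. So the usual genericity arguments
work with perturbations supported where the data are free, for the finitely
many $W$ at once. The data extend to all other sequences by the usual
induction.

Fix $N\in\N$, with ends $L_1(N),\dots,L_s(N)$, and put $W=N\dn$. By (G1),
every chord from $X\in\X^+$ to $W$ ends over one of the sets $P_i$. Let
$F_i(X)\subset CF(X,W)$ be spanned by the chords that end over
$P_1\cup\dots\cup P_i$.

\begin{lem}\label{l:filt}
The $F_i$ are submodules of the $\X^+$-module $\Y(W)$. For $1\leq j\leq s$ we
have $F_j/F_{j-1}=\Y(\beta_j\times L_j(N))$ as $\X^+$-modules.
\end{lem}

\begin{proof}
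Let $u$ be a polygon with sides on $X_0,\dots,X_d,W$, and put $v=\pi\circ u$.
Let $\zeta_{\rm in},\zeta_{\rm out}\in\pi(W)$ be the projected endpoints of the
last input chord and of the output chord. Close up the boundary of $v$ with
the projections of the chords, and traverse it counterclockwise. The resulting
loop consists of a path $\lambda$ from $\zeta_{\rm in}$ to $\zeta_{\rm out}$
that stays above $\Sigma$, followed by a path in $\pi(W)$.

For $\zeta\in\operatorname{Int}\Sigma\setminus\pi(W)$, let $\deg(\zeta)$ be the
winding number of this loop around $\zeta$. By (D1), $v$ is holomorphic on
$v^{-1}(\operatorname{Int}\Sigma)$. It is nonconstant on each component of
this set, because the domain is connected and the corners lie above $\Sigma$.
Hence $\deg(\zeta)\geq0$, with equality only if $v$ omits $\zeta$.

Take such a point $\zeta$ on the line $\eta=-1$, outside the feet. Join it to
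infinity by an embedded path $\ell$ in $\{\eta>-1\}$ that misses all the
$P_i$. This path separates the $P_i$ with feet to the left of $\zeta$ from
those with feet to the right. It misses $\pi(W)$, so $\deg(\zeta)$ is the
signed number of crossings of $\lambda$ with $\ell$:
\[
\deg(\zeta)=
\begin{cases}
\phantom{-}1&\text{if $\zeta_{\rm in}$ is to the right of $\ell$ and
  $\zeta_{\rm out}$ to the left,}\\
-1&\text{if $\zeta_{\rm in}$ is to the left of $\ell$ and
  $\zeta_{\rm out}$ to the right,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
The second case is impossible. Thus $\zeta_{\rm in}\in P_i$ implies
$\zeta_{\rm out}\in P_1\cup\dots\cup P_i$, and the $F_i$ are submodules.

Now suppose that $\zeta_{\rm in},\zeta_{\rm out}\in\alpha_j$. The arc $\pi(W)$
cuts a small disk around the foot of $\alpha_j$ into two halves, and $\deg=0$
on both. So $v$ omits both halves and, by the open mapping theorem, the whole
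disk. The last side of $u$ therefore stays in $\alpha_j\times L_j(N)$. The
same argument applies to polygons whose last side is on
$\beta_j\times L_j(N)$. Since the data agree, the two modules have the same
generators and count the same polygons.
\end{proof}

\subsection{The quotient at a critical point}\label{ss:ev}
Let $\M_k$ be the quotient $F_i/F_{i-1}$ for which $P_i=R_k$. It is a module
over $\X^+$, and $D_k$ is an object of $\X^+$.

\begin{lem}\label{l:ev}
The evaluation morphism $\Y(D_k)\otimes\M_k(D_k)\to\M_k$ restricts to a
quasi-isomorphism of $\X$-modules.
\end{lem}

\begin{proof}
Let $X\in\X$. By (G2) and (D3), the spaces $CF(X,D_k)$, $\M_k(D_k)$ and
$\M_k(X)$ have as bases the points of $B_k$ with $(x,y)$-coordinates
\[
e_b=\delta(b,b),\qquad f_a=\delta(a,a),\qquad g_{ab}=\delta(a,b).
\]
Consider triangles with inputs $e_b,f_a$ and energy at most
$3\kappa\delta/4$. By Lemma~\ref{l:local}.a, for the model datum such a
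triangle stays in $B_k$, even if breaking and bubbling are allowed. Its sides
then lie on the sheets that contain the inputs. So it is the regular triangle
of Lemma~\ref{l:local}.b, whose output is $g_{ab}$.

By Gromov compactness and the implicit function theorem, any datum close
enough to the model also has exactly one such triangle, with the same output
and area. This fixes the meaning of ``sufficiently small'' in (D2). By (D3),
all other triangles have area greater than $\kappa\delta/2$. Hence, in
$\M_k(X)$,
\[
\mu_2(e_b,f_a)=q^{\delta^2|a-b|^2/2}\,g_{ab}+O(q^{\kappa\delta/2}).
\]
Divide each column of the matrix of $\mu_2$ by the first power of $q$ in this
formula. By \eqref{e:gap}, the result is the identity plus terms with positive
exponents, and so is invertible over $\A$. Thus the linear part of the
evaluation morphism is an isomorphism of chain complexes.
\end{proof}

\subsection{Proof of Theorem~\ref{t:precise}}\label{ss:end}
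Restrict all modules to $\X$.

The module $F_1=\Y(\beta_1\times L_1(N))$ is acyclic. Indeed, over
$\{\xi\leq0\}$ the objects of $\X$ lie in $\{\eta\geq1\}$. Once the ends of
$\beta_1$ are lowered, a compactly supported Hamiltonian isotopy of
$\{\xi<0\}$ moves this arc into $\{\eta<1\}$, so (F3) applies.

Let $E_k(N)$ be the homology of $\M_k(D_k)$. This complex has one generator
for each sheet of $N\dn$ in $B_k$. As $\A$ is a field, it is homotopy
equivalent to its homology. Lemmas \ref{l:filt} and \ref{l:ev}, together with
(F1) and (A1), now give for every $N\in\N$
\begin{multline}\label{e:all}
\Y(N)\cong\bigl(\Y(D_1)\otimes E_1(N)\to\cdots\to\Y(D_m)\otimes E_m(N)\\
\to\Y(\beta_s\times L_s(N))\to\cdots\to\Y(\beta_2\times L_2(N))\bigr).
\end{multline}
We apply this formula three times.

Take $N=T_k$. It has no end above height $1$. It misses $T_l^+$ for $l\neq k$,
and meets $T_k^+$ only at $p_k$, transversely. So $E_l(T_k)=0$ for $l\neq k$
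and $E_k(T_k)=\A$. Thus \eqref{e:all} reads $\Y(T_k)\cong\Y(D_k)$.

Take $N=\gamma_jL_j$. It misses every $T_l^+$, and its only end above height
$1$ is $L_j$. Thus \eqref{e:all} reads
$\Y(\gamma_jL_j)\cong\Y(\beta_j\times L_j)$.

Finally take $N=V$, and substitute these isomorphisms into \eqref{e:all}. We
obtain \eqref{e:main} for the Yoneda modules restricted to $\X$, with the
finite dimensional spaces $E_k=E_k(V)$. Each $N\in\N$ is quasi-isomorphic to
$N\up\in\X$. By (A3), the decomposition holds in $D\F$, and hence in its full
triangulated subcategory $D\fuk(E)$. This proves Theorem~\ref{t:precise}, and
with it Theorem~\ref{t:main}. \qed

\section{A consequence}\label{s:cons}

\subsection{The multiplicities}
Follow $t_k^\vee$ up to an integer height above all the curves $t_l$ and
$\gamma_j$, and continue horizontally to the left. Let $T_k^\vee$ be the
thimble over this path, regarded as an object of a sufficiently large $\F$.

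\begin{cor}\label{c:mult}
In any decomposition of the form \eqref{e:main} we have
$E_k\cong HF(T_k^\vee,V)$. In particular, the spaces found above are
isomorphic to those of \cite{BC3}.
\end{cor}

\begin{proof}
The thimble $T_k^\vee$ is disjoint from the $\gamma_jL_j$ and from the $T_l$
with $l\neq k$. It meets $T_k$ transversely in one point. Apply
$HF(T_k^\vee,-)$ to the exact triangles that make up \eqref{e:main}.
\end{proof}

\end{document}
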